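\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\vac}{\mathbf 1}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\An}{\mathcal A}

\title{The sharp comparison between Li's filtration\\ and Zhu's subspaces $C_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H.~Li proved that his canonical filtration $E_m$ of a module over a vertex
algebra satisfies $E_m\subset C_n$ for $m\ge (n-2)2^{n-2}$, and deduced that
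$C_2$-cofiniteness implies $C_n$-cofiniteness. We prove that $m\ge 2n-4$
suffices for all $n\ge3$, and that the optimal threshold is
$2n-n^{1/2+o(1)}$. For a $C_2$-cofinite vertex algebra $V$, this replaces the
known exponential bound on $\dim V/C_n(V)$ by $\exp(O(\sqrt n))$. We find the
best universal constant in the exponent. For each lower truncated graded $V$
we also find the exact exponent, in terms of the growth of $V$.
\end{abstract}

\section{Introduction}

Vertex algebras are over $\C$. No grading is assumed on algebras or modules
unless stated. Let $W$ be a module over a vertex algebra $V$. For $n\ge2$,
Zhu's subspace $C_n(W)$ is spanned by the vectors $u_{-n}w$ with $u\in V$,
$w\in W$. Li's subspace $E_m(W)$ is spanned by the vectors
\[
u^1_{-1-k_1}\cdots u^r_{-1-k_r}w
\qquad (r\ge1,\ u^i\in V,\ w\in W,\ k_i\ge0,\ k_1+\dots+k_r\ge m).
\]
Both sequences decrease, and $C_n(W)\subset E_{n-1}(W)$. For $n\ge3$ put
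\[
\nu(n)=\min\{m:\ E_m(W)\subset C_n(W)\text{ for all $V$ and all $W$}\}.
\]

\subsection*{Previous results}

Li \cite{Li} showed that $\gr V=\bigoplus_m E_m(V)/E_{m+1}(V)$ is a vertex
Poisson algebra, and proved the following.
\begin{enumerate}
\item \emph{Comparison} \cite[Theorem 3.5]{Li}: $\nu(n)\le (n-2)2^{n-2}$.
\item \emph{Cofiniteness} \cite[Propositions 4.4, 4.5]{Li}: if $V$ and $W$ are
$C_2$-cofinite, then $W$ is $C_n$-cofinite for every $n$.
\item \emph{Spanning} \cite[Corollary 4.3, Theorem 4.7]{Li}: monomials in
representatives of $V/C_2(V)$, with no mode index repeated, span $\gr V$.
They span $V$ if $V$ is $\Z$-graded and lower truncated.
\end{enumerate}
For vertex operator algebras of CFT type, (2) and (3) go back to Gaberdiel and
Neitzke \cite{GN}, and to Buhl \cite{Bu} for modules. Buhl and Karaali
\cite{BK} obtained gaps $N$ between mode indices, at the price of replacing
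$V/C_2(V)$ by $V/C_{N+1}(V)$. Griffin \cite{Gr} extended the results of
\cite{GN,Bu} to other base rings. Cao and Sun \cite{CS} extended Li's results
to modules twisted by an automorphism of period $T$. Their threshold
$(n-2)T(T+1)2^{n-3}$ is Li's when $T=1$.

The best estimates I know of are those that can be read off from (3), since a
monomial outside $C_n$ uses only the indices $-1,\dots,-(n-1)$. With
$\dim V/C_2(V)=d+1$ in the second, they are
\begin{equation}\label{old}
\nu(n)\le\binom{n-1}2+1,\qquad \dim V/C_n(V)\le (d+1)^{n-1}.
\end{equation}
In the graded case one also gets the bound $n^2/2+O(n)$ for the weights
occurring in $V/C_n(V)$.

\subsection*{New results}

\begin{main}\label{A}
\textup{(i)} For every vertex algebra $V$, every $V$-module $W$ and every
$n\ge3$,
\[
E_{2n-4}(W)\subset C_n(W).
\]
Thus $\nu(n)\le 2n-4$. Equality holds for $n=3,4$.

\textup{(ii)} There is an absolute constant $c>0$ such that, for all $n\ge 3$,
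\[
2n-3\sqrt n-2\ \le\ \nu(n)\ \le\ 2n-c\sqrt{n/\log n}.
\]
\end{main}

This determines the leading term of $\nu(n)$ and the exponent of the second
term. The remaining factor $\sqrt{\log n}$ is not settled here.

For $d\ge1$ let $s_d>0$ be the solution of $s=d\log(1+e^{-s})$, and put
\[
\gamma_d=\frac{s_d^2}{2}+d\int_{s_d}^\infty\log(1+e^{-x})\,dx .
\]
Then $\gamma_1=\pi^2/15$, and $\gamma_d\sim\frac12(\log d)^2$ as
$d\to\infty$. The next result is the sharp quantitative form of (2).

\begin{main}\label{B}
Suppose $\dim V/C_2(V)=d+1$ with $1\le d<\infty$. For every $V$-module $W$ and
every $n\ge3$,
\[
\dim W/C_n(W)\le (d+1)^{3/2}\,e^{\sqrt{8\gamma_d n}}\,\dim W/C_2(W).
\]
The constant $8\gamma_d$ is optimal for every $d$: there is a vertex algebra
$J_d$ with $\dim J_d/C_2(J_d)=d+1$ and
$\log\dim J_d/C_n(J_d)\sim\sqrt{8\gamma_dn}$.
\end{main}

\begin{main}\label{C}
Let $V=\bigoplus_M V_{(M)}$ be a lower truncated $\Z$-graded vertex algebra
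with $\dim V/C_2(V)=d+1$, $1\le d<\infty$. Let $h$ be the largest weight
occurring in $V/C_2(V)$, and write $V_{\le M}=\bigoplus_{i\le M}V_{(i)}$.

\textup{(i)} For $n\ge3$, we have $V_{(M)}\subset C_n(V)$ whenever
$M\ge 2n+3h\sqrt n$.

\textup{(ii)} We have
\[
\limsup_{n\to\infty}\frac{\log\dim V/C_n(V)}{\sqrt{2n}}
=\limsup_{M\to\infty}\frac{\log\dim V_{\le M}}{\sqrt M}
=:\kappa\le2\sqrt{\gamma_d}.
\]
If the second upper limit is a limit, so is the first.
\end{main}

For example, the Moonshine module is $C_2$-cofinite \cite{DLM} and satisfies
$\log\dim V^\natural_{\le M}\sim4\pi\sqrt M$. Hence
$\log\dim V^\natural/C_n(V^\natural)\sim4\pi\sqrt{2n}$. Theorem~\ref{C} also
shows that the coefficient $2$ in Theorem~\ref{A} is optimal for \emph{each}
such $V$ with $\kappa>0$ (Remark~\ref{each}).

The constant $\gamma_d$ comes from a sharpening of (3). Suppose
$C_2(V)\neq V$. Choose vectors $x^a$, indexed by a totally ordered set, which
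together with $\vac$ represent a basis of $V/C_2(V)$. Call
\[
x^{a_1}_{-1-k_1}\cdots x^{a_r}_{-1-k_r}\vac\qquad(r\ge0,\ k_i\ge0)
\]
a \emph{reduced monomial of degree $\sum k_i$} if, for each $i<r$, either
$k_i-k_{i+1}\ge2$, or $k_i-k_{i+1}=1$ and $a_i>a_{i+1}$.

\begin{main}\label{D}
The reduced monomials of degree $m$ span $E_m(V)/E_{m+1}(V)$. If $V$ is
$\Z$-graded and lower truncated and the $x^a$ are homogeneous, the reduced
monomials span $V$. For $V=J_d$ they form a basis.
\end{main}

The combinatorics of Theorem~\ref{D} is not new. Such difference conditions
are familiar from principal subspaces and arc spaces of fat points
\cite{FS,Pr,BMS}. The theorem records that they hold in every vertex algebra.

The main work is in Theorem~\ref{A}. Section~2 identifies $\nu(n)$ with the
answer to an extremal problem for polynomials, a polynomial version of the
maximum cut problem, and proves part (i). The encoding of linear functionals
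by polynomials is in the spirit of \cite{FS}. Section~3 proves part (ii) by
potential theory and Gaussian integration by parts. Sections~4 and~5 prove
the other theorems and do not depend on Section~3.

\subsection*{Facts used from \cite{Li}}

Write $\mathcal Du=u_{-2}\vac$, and $T^{(j)}=T^j/j!$ for an operator $T$. Then
$u_{-1-j}=(\mathcal D^{(j)}u)_{-1}$ on every module. Besides (1), we use the
following.
\begin{itemize}
\item[(L1)] $A=\gr V$ is a commutative associative unital $\N$-graded algebra
under the product induced by $u_{-1}v$, and $\mathcal D$ induces a derivation
$\partial$ of degree $1$. The space $\gr W$ is a graded $A$-module under the
action induced by $u_{-1}w$ (Theorem 2.12, Proposition 2.13).
\item[(L2)] $E_1(W)=C_2(W)$. The differential algebra $A$ is generated by
$A_0=V/C_2(V)$, and $\gr W=A\cdot(W/C_2(W))$ (Corollary 3.6, Lemma 4.2,
Corollary 4.3).
\item[(L3)] If $V\ne0$ is $\Z$-graded and lower truncated, then
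$C_2(V)\neq V$, and for each $M$ we have
$E_m(V)\subset\bigoplus_{i>M}V_{(i)}$ for large $m$ (Propositions 3.9, 3.11).
\end{itemize}

\section{Reduction to polynomials, and the linear bound}

For $S\subset\{1,\dots,k\}$ let $\chi_S\in\C^k$ be the indicator vector, and
let $\chi=(1,\dots,1)$. For $\sigma\in\{\pm1\}^k$ write
$\sigma y=(\sigma_iy_i)_i$. The average over all $\sigma$ is denoted
$\Ex_\sigma$. Put $y^T=\prod_{i\in T}y_i$ and
$\sigma^T=\prod_{i\in T}\sigma_i$.

Let $N\ge1$. Call a nonzero homogeneous polynomial $f\in\C[y_1,\dots,y_k]$
\emph{$N$-admissible} if
\[
f(y+s\chi)=f(y)\qquad\text{and}\qquad
\deg_s f(y+s\chi_S)\le N\ \text{ for all }S .
\]
Let $\mu(N)$ be the supremum of the degrees of $N$-admissible polynomials in
any number of variables.

\begin{lem}\label{basic}
Let $f$ be $N$-admissible of degree $m\ge1$, and put $\beta=2N-m$.

\textup{(a)} Fix $\zeta\in\C^k$. If $y_i^2=\zeta_i+z$ for all $i$, then
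$|f(y)|=O(|z|^{\beta/2})$ as $z\to\infty$.

\textup{(b)} We have $\beta\ge1$, and there is an $N$-admissible polynomial of
degree $m$ in at most $2\beta+1$ variables.

In particular, $\mu(N)\le2N-1$.
\end{lem}

\begin{proof}
(a) Let $s^2=z$. Then $y=s\sigma+\eta$ with $\sigma\in\{\pm1\}^k$ and
$|\eta|=O(|s|^{-1})$. Put $S=\{i:\sigma_i=1\}$, so that
$\sigma+\chi=2\chi_S$. By admissibility,
\[
f(y)=f(\eta+2s\chi_S)=\sum_{j\le N}s^jf_{S,j}(\eta),
\]
where $f_{S,j}$ is zero or homogeneous of degree $m-j$. The $j$th term is
$O(|s|^{2j-m})$, and $2j-m\le\beta$.

(b) Write $f=\sum_Ty^Tf_T(y_1^2,\dots,y_k^2)$. The summand indexed by $T$
equals $\Ex_\sigma\,\sigma^Tf(\sigma y)$, so it satisfies the estimate in (a).
If $f_T\neq0$, choose $\zeta$ with $f_T(\zeta)\ne0$. Then $f_T(\zeta+z\chi)$
is a nonzero polynomial in $z$, so the summand has modulus at least a
positive constant times $|z|^{|T|/2}$ for large $z$. Hence $|T|\le\beta$. In
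other words, every monomial of $f$ has at most $\beta$ odd exponents.

On $\C[y]$ write $d/dy=U+U'$, where $U$ differentiates even powers and kills
odd powers, and $U'$ does the opposite. Define $\Lambda$ by
$\Lambda y^{2a-1}=y^{2a}/(2a)$ and $\Lambda y^{2a}=0$. Then $H=[U,\Lambda]$
acts as $1$ on odd powers, as $-1$ on positive even powers, and as $0$ on
constants. The triple $(U,H,\Lambda)$ makes $\C[y]$ a direct sum of
$\mathfrak{sl}_2$-modules of dimension at most two. So
$\C[y_1,\dots,y_k]=\C[y]^{\otimes k}$ is a direct sum of finite-dimensional
$\mathfrak{sl}_2$-modules. The weight of a monomial is its number of odd
exponents minus its number of positive even exponents.

Let $j\le\beta$ be the largest number of odd exponents in a monomial of $f$,
and let $f^\circ$ be the sum of the terms of $f$ with $j$ odd exponents.
Translation invariance says that $\sum_i(U_i+U_i')f=0$. The part of this
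equation with $j+1$ odd exponents is $\sum_iU_if^\circ=0$. A vector killed by
the raising operator has no component of negative weight. Therefore each
monomial of $f^\circ$ has at most $j$ positive even exponents, and involves
at most $2j\le2\beta$ variables. It involves at least one variable, since
$m\ge1$. So $\beta\ge1$.

Fix such a monomial, and replace all variables not occurring in it by a single
new variable. The resulting polynomial still contains this monomial, so it is
nonzero. Identifying variables preserves the other conditions of
admissibility.
\end{proof}

\begin{prop}\label{dict}
For $n\ge3$ we have $\nu(n)=\mu(n-2)+1$.
\end{prop}

\begin{proof}
Put $N=n-2$ and let $m>\mu(N)$. We claim that
\begin{equation}\label{step}
E_m(W)\subset C_n(W)+E_{m+1}(W).
\end{equation}
Let $\lambda$ be a linear functional on $E_m(W)$ that vanishes on
$E_{m+1}(W)$ and on $C_n(W)\cap E_m(W)$. We must show that $\lambda=0$.
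Regard $\lambda$ as a functional on $\gr W$ supported in degree $m$. If
homogeneous elements $a\in A$ and $b\in\gr W$ are represented by $u$ and $w$,
then $(\partial^{(j)}a)b$ is represented by $u_{-1-j}w$. Hence
\begin{equation}\label{kill}
\lambda\big((\partial^{(j)}a)\,b\big)=0\qquad(j>N,\ a\in A,\ b\in\gr W).
\end{equation}
Take $u^1,\dots,u^r\in V$ and $w\in W$, with classes $a_1,\dots,a_r$ and $b$
in degree zero. Put
\[
F(t)=\lambda\Big(\prod_{i=1}^r(e^{t_i\partial}a_i)\cdot b\Big)
=\sum_{k_1+\dots+k_r=m}
\lambda\big(u^1_{-1-k_1}\cdots u^r_{-1-k_r}w\big)\,t_1^{k_1}\cdots t_r^{k_r}.
\]
Since $e^{s\partial}$ is multiplicative,
\begin{equation}\label{shift}
F(t+s\chi_S)=\lambda\Big(e^{s\partial}\Big(\prod_{i\in S}e^{t_i\partial}a_i\Big)
\cdot\prod_{i\notin S}(e^{t_i\partial}a_i)\cdot b\Big).
\end{equation}
By \eqref{kill}, this has degree at most $N$ in $s$. Now consider the
translation invariant polynomial
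\[
f(y_0,\dots,y_r)=F(y_1-y_0,\dots,y_r-y_0).
\]
It satisfies the degree condition for all $S$ not containing $0$. It also
satisfies it for $S$ containing $0$, because
$f(y+s\chi_S)=f(y-s\chi_{S^c})$. As $m>\mu(N)$, we get $f=0$, so $F=0$. The
vectors appearing in the coefficients of all such $F$ span $E_m(W)$ modulo
$E_{m+1}(W)$. So $\lambda=0$, which proves \eqref{step}.

Iterating \eqref{step} gives $E_m(W)\subset C_n(W)+E_{m'}(W)$ for all
$m'\ge m$. By Li's bound (1), $E_{m'}(W)\subset C_n(W)$ for large $m'$. Hence
$\nu(n)\le\mu(N)+1$.

Conversely, let $f(y_0,\dots,y_r)$ be $N$-admissible of degree $m=\mu(N)$, and
put $F(t)=f(0,t)\ne0$. Let $V$ be the free commutative differential algebra on
$a_1,\dots,a_r$. It is a vertex algebra with $Y(a,x)b=(e^{x\partial}a)b$.
Define $\lambda:V\to\C$ by
$\lambda(\prod_ie^{t_i\partial}a_i)=F(t)$, and by $\lambda=0$ on monomials
whose multidegree in $a_1,\dots,a_r$ is not $(1,\dots,1)$.

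The space $C_n(V)$ is spanned by the products $(\partial^{(n-1)}u)v$ with
$u,v$ monomials. If $uv$ has multidegree $(1,\dots,1)$, let $S$ index the
generators occurring in $u$. By the identity \eqref{shift} with $b=1$, the
value of $\lambda$ on this product is the coefficient in $F(t+s\chi_S)$ of a
monomial divisible by $s^{n-1}$. So it is zero. For other multidegrees it is
zero by definition. Thus $\lambda$ kills $C_n(V)$ but not $E_m(V)$, and
$\nu(n)>\mu(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(i) and of the lower bound in (ii)]
Lemma~\ref{basic} and Proposition~\ref{dict} give $\nu(n)\le2n-4$.

The Vandermonde polynomial $\prod_{i<j\le k}(y_i-y_j)$ has degree
$|S|(k-|S|)$ in the direction $\chi_S$. So it is $N$-admissible when
$\lfloor k^2/4\rfloor\le N$. Taking $k=2$ and $k=3$ gives $\nu(3)=2$ and
$\nu(4)=4$. Taking $k=\lfloor2\sqrt N\rfloor$ gives
\[
\mu(N)\ge\binom k2\ge2N-3\sqrt N+1 ,
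\]
and hence $\nu(n)\ge2n-3\sqrt n-2$.
\end{proof}

\begin{rem}
The product of $y_i-y_j$ over the edges of a graph is $N$-admissible exactly
when every cut of the graph has at most $N$ edges. So Theorem~\ref{A}(ii)
extends to arbitrary polynomials, up to a logarithm, Edwards' theorem
\cite{Ed} that a graph with $m$ edges has a cut with $m/2+\Omega(\sqrt m)$
edges. The degree condition also says that $f$ vanishes to order at least
$m-N$ on $\{0,1\}^k$. In that form, the inequality $\beta\ge1$ can be deduced
from the multiplicity Schwartz--Zippel lemma \cite{DKSS}. The decomposition
by parity of exponents is used for such fat points in \cite{BO}.
\end{rem}

\section{The second term}

In this section $C,c_0,c_1$ denote positive absolute constants, and $C$ may
change from line to line.

\begin{prop}\label{analytic}
Let $f\in\C[y_1,\dots,y_k]$ be $N$-admissible of degree $m\ge1$, and put
$\beta=2N-m$. Then $m\le C\beta k\log k$.
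\end{prop}

Note that $k\ge2$ here, by translation invariance.

\begin{proof}[Proof of the upper bound in Theorem~\ref{A}(ii), assuming
Proposition~\ref{analytic}]
Let $N=n-2$, $m=\mu(N)$ and $\beta=2N-m$. The polynomial $(y_1-y_2)^N$ shows
that $m\ge N$, so $1\le\beta\le N$. By Lemma~\ref{basic}(b) we may take
$k\le2\beta+1$. Then $N\le m\le C\beta^2\log(2N+1)$. Since
$2n-\nu(n)=\beta+3$, the bound follows.
\end{proof}

The idea of the proof of Proposition~\ref{analytic} is as follows. By
Lemma~\ref{basic}(a), $f$ grows slowly on the curves $y_i^2=\zeta_i+z$, whose
monodromy changes the signs of the $y_i$. This forces $\log|f|$ to be usually
within $O(\beta\log k)$ of a function that is even in each variable. But
$\log|f|$ is translation invariant, whereas the even function varies by about
$m/k$ under translations of size $k^{-1/2}$.

We need a standard planar estimate. Put $\An(a,r)=\{z:r/2<|z-a|<r\}$.

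\begin{lem}\label{plane}
Let $0<\delta\le1/4$ and $|b|\le1/\delta$. Let $\psi$ be a bounded real
function on $\C$, locally Lipschitz outside a finite set, with
$D=\int|\nabla\psi|^2<\infty$. Suppose that $\psi$ has a zero on every circle
$|z-b|=r$ with $\delta/2<r<\delta$. Then the mean of $\psi^2$ over
$\An(0,\delta)$ is at most $CD\log(1/\delta)$.
\end{lem}

\begin{proof}
The function $\psi$ is locally absolutely continuous on almost every
horizontal and vertical line, so it lies in $H^1_{\rm loc}(\C)$. Let
$\psi_{a,r}$ be its mean over $\An(a,r)$. On almost every one of the given
circles, $\sup\psi^2\le2\pi r\oint|\nabla\psi|^2\,|dz|$. Integrating in $r$
gives $|\psi_{b,\delta}|\le C\sqrt D$.

Poincar\'e's inequality, which is scale invariant in the plane, gives
\[
|\psi_{a,r}-\psi_{a,2r}|^2\le C\int_{r/2<|z-a|<2r}|\nabla\psi|^2 .
\]
Let $J$ be the least integer with $R:=2^J\delta\ge1/\delta$, so that
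$J\le C\log(1/\delta)$. Sum over $r=\delta,2\delta,\dots,R/2$. Each point lies
in at most two of the domains of integration, so Cauchy--Schwarz gives
$|\psi_{a,\delta}-\psi_{a,R}|\le C\sqrt{JD}$ for $a=0$ and for $a=b$.

The disc $|z|<2R$ contains both $\An(0,R)$ and $\An(b,R)$. Poincar\'e's
inequality on this disc gives $|\psi_{0,R}-\psi_{b,R}|\le C\sqrt D$. Hence
$|\psi_{0,\delta}|\le C\sqrt{JD}$. Poincar\'e's inequality on
$\An(0,\delta)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{analytic}]
Let $\Prob$ and $\Ex$ refer to a Gaussian vector $y\in\C^k$ with density
$\pi^{-k}e^{-|y|^2}$. Its law is invariant under $y\mapsto\sigma y$. After
multiplying $f$ by a large constant, we may assume that
\begin{equation}\label{large}
\Prob\big(|f(\sigma y)|\ge1\text{ for all }\sigma\big)\ge0.99 .
\end{equation}
Put $\theta=c_1/(\beta\log k)$, with $c_1$ to be chosen in Step 1, and define
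\[
\ell=\log(1+|f|^2),\qquad
G(y)=\frac1\theta\log\Ex_\sigma e^{\theta\ell(\sigma y)},\qquad
X=\theta(\ell-G),\qquad \xi=e^{X/2}.
\]
The functions $\ell$ and $G$ are smooth and plurisubharmonic, and all their
derivatives have polynomial growth. Moreover,
\begin{equation}\label{norm}
G(\sigma y)=G(y),\qquad
\Ex_\sigma e^{X(\sigma y)}=\Ex_\sigma\,\xi(\sigma y)^2=1 .
\end{equation}

\medskip\noindent\emph{Step 1: if $c_1$ is small enough, then
$\Prob(|X|\le2)\ge0.96$.}

For $\zeta\in\C^k$ choose $y$ with $y_i^2=\zeta_i$, and put
\[
\phi(\zeta)=1-\big(\Ex_\sigma\,\xi(\sigma y)\big)^2\in[0,1].
\]
This does not depend on the choice of $y$. Let $0<\delta\le1/4$. Call $\zeta$
\emph{good} if $|\zeta_i|\le1/\delta$ for all $i$ and
$|\zeta_i-\zeta_j|\ge\delta$ for all $i\ne j$.

Fix a good $\zeta$ and let $\Omega=\C\setminus\{-\zeta_1,\dots,-\zeta_k\}$.
Locally on $\Omega$, choose holomorphic branches
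$y_i(z)=\sqrt{\zeta_i+z}$. By \eqref{norm}, $g(z)=G(y(z))$ is single valued.
It is continuous on $\C$, and smooth and subharmonic on $\Omega$, hence
subharmonic on $\C$. Lemma~\ref{basic}(a) gives $g(z)\le\beta\log|z|+O(1)$ at
infinity. By Jensen's formula,
\[
\int_\Omega\Delta g\le2\pi\beta .
\]
Put $X_\sigma(z)=X(\sigma y(z))$ and $\xi_\sigma=e^{X_\sigma/2}$. Since $\ell$
is plurisubharmonic, $\Delta X_\sigma\ge-\theta\Delta g$. Applying $\Delta$ to
the identity $\Ex_\sigma e^{X_\sigma}=1$ gives
\[
0=\Ex_\sigma\,e^{X_\sigma}\big(|\nabla X_\sigma|^2+\Delta X_\sigma\big)
\ge4\,\Ex_\sigma|\nabla\xi_\sigma|^2-\theta\Delta g .
\]

Consider the real Fourier coefficients
$\hat\xi_T=\Ex_\sigma\,\sigma^T\xi_\sigma$. Replacing the branch $y(z)$ by
$\tau y(z)$, with $\tau\in\{\pm1\}^k$, multiplies $\hat\xi_T$ by $\tau^T$. So
$\psi_T=|\hat\xi_T|$ is well defined on $\Omega$. It is locally Lipschitz and
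bounded by $1$. Parseval's identity and the last two displays give
\[
\sum_{T\ne\emptyset}\psi_T(z)^2=\phi(\zeta+z\chi),\qquad
\sum_T\int_\Omega|\nabla\psi_T|^2\le\frac{\pi\theta\beta}2 .
\]
Let $i\in T$. Continuation around a circle $|z+\zeta_i|=r<\delta$ changes the
sign of $y_i$ and of no other coordinate. It therefore changes the sign of
$\hat\xi_T$, so $\psi_T$ has a zero on that circle. Apply Lemma~\ref{plane}
to each $\psi_T$ with $T\neq\emptyset$, and sum over $T$. For good $\zeta$ we
obtain
\begin{equation}\label{mean}
\frac1{|\An(0,\delta)|}\int_{\An(0,\delta)}\phi(\zeta+z\chi)\,d^2z
\le C\theta\beta\log(1/\delta).
\end{equation}

Now let $\zeta_i=y_i^2$ with $y$ Gaussian. The $\zeta_i$ are independent, with
the radially decreasing density $\varrho(x)=e^{-|x|}/(2\pi|x|)$ on $\C$. Every
disc of radius $\delta$ has probability at most $\delta$, and
$\Prob(|\zeta_i|>1/\delta)=e^{-1/\delta}\le\delta$. So $\zeta$ fails to be good
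with probability at most $k^2\delta$. Also, for $0<|z|\le\delta$,
\[
\|\varrho(\cdot-z)-\varrho\|_{L^1}\le C|z|\log(1/|z|)\le C\sqrt\delta .
\]
To see this, bound the two densities separately on $|x|\le2|z|$, and use
$|\nabla\varrho|\le e^{-|x|}(|x|^{-1}+|x|^{-2})$ elsewhere. It follows that
the densities of $\zeta$ and $\zeta+z\chi$ differ by at most $Ck\sqrt\delta$
in $L^1$. Together with \eqref{mean}, this gives
\[
\Ex\,\phi(\zeta)\le C\theta\beta\log(1/\delta)+k^2\delta+Ck\sqrt\delta .
\]
Take $\delta=c_0k^{-2}$ with $c_0$ small, and then take $c_1$ small. The right
side is then at most $1/200$ for all $k\ge2$. By \eqref{norm},
\[
\Ex(\xi-1)^2=2\,\Ex\big(1-\Ex_\sigma\,\xi(\sigma y)\big)
\le2\,\Ex\,\phi(\zeta)\le0.01 .
\]
So $|\xi-1|\le1/2$ with probability at least $0.96$, and in that case
$|X|\le2$.

\medskip\noindent\emph{Step 2: an upper bound for the derivative of $G$ along
$\chi$.}

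Let $\partial_i=\partial/\partial y_i$ and
$\bar\partial_i=\partial/\partial\bar y_i$. Put $L=\sum_i\partial_i$ and
$\bar L=\sum_i\bar\partial_i$. By Euler's identity, $\sum_iy_i\partial_iG$ is a
convex combination of the numbers $m|f(\sigma y)|^2/(1+|f(\sigma y)|^2)$.
Using \eqref{large}, we get
\begin{equation}\label{euler}
0\le\sum_iy_i\partial_iG\le m,\qquad
\Prob\Big(\sum_iy_i\partial_iG\ge\frac m2\Big)\ge0.99 .
\end{equation}
Gaussian integration by parts gives
$\Ex[\bar\partial_j\partial_iG]=\Ex[y_j\partial_iG]$. This vanishes for
$j\ne i$, because $\partial_iG$ is even in $y_j$. Hence
$\Ex[\bar LLG]\le m$. Also $\bar LLG\ge0$, by plurisubharmonicity.

Let $\Psi(x)=\log(1+e^x)$, so that $0<\Psi'<1$ and $\Psi''>0$. Translation
invariance of $f$ gives $L\ell=0$. So $LX=-\theta LG$, and
\[
\bar LL\,\Psi(X)=\theta^2\Psi''(X)|LG|^2-\theta\Psi'(X)\bar LLG
\ge\theta^2\Psi''(X)|LG|^2-\theta\bar LLG .
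\]
Integrating by parts twice gives
\[
\Ex\big[\bar LL\,\Psi(X)\big]
=\Ex\Big[\Big(\big|\textstyle\sum_iy_i\big|^2-k\Big)\Psi(X)\Big].
\]
The variable $|\sum_iy_i|^2$ has mean $k$ and variance $k^2$. By
\eqref{norm}, $\Ex\,e^{\Psi(X)}=2$. Since $e^x\ge1+x^2/2$ for $x\ge0$, it
follows that $\Ex\,\Psi(X)^2\le2$. Cauchy--Schwarz now yields
\begin{equation}\label{upper}
\theta^2\,\Ex\big[\Psi''(X)|LG|^2\big]\le\theta m+\sqrt2\,k .
\end{equation}

\medskip\noindent\emph{Step 3: a lower bound for the same quantity.}

Since $G$ is even in each variable,
$(LG)(\sigma y)=\sum_i\sigma_i\,\partial_iG(y)$. For complex numbers $b_i$,
the variable $Z=|\sum_i\sigma_ib_i|^2$ satisfies
$\Ex_\sigma Z=\sum_i|b_i|^2$ and $\Ex_\sigma Z^2\le3(\Ex_\sigma Z)^2$. By the
Paley--Zygmund inequality, $Z\ge\frac12\Ex_\sigma Z$ for at least $1/12$ of
all $\sigma$. Therefore
\[
\Prob\Big(|LG|^2\ge\tfrac12\sum_i|\partial_iG|^2\Big)\ge\tfrac1{12}.
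\]
By Markov's inequality, $\Prob(|y|^2\le100k)\ge0.99$. Intersect these two
events with the event in \eqref{euler} and the event of Step 1. The
intersection has probability at least $\frac1{12}-0.06>\frac1{50}$. On it we
have $\Psi''(X)\ge\Psi''(2)>\frac1{10}$ and, by Cauchy--Schwarz,
\[
|LG|^2\ge\frac12\cdot\frac{(m/2)^2}{100k}=\frac{m^2}{800k}.
\]
Put $x=\theta m/k$. Then \eqref{upper} gives
$x^2\le4\cdot10^5\,(x+\sqrt2)$, so $x\le C$. Since
$\theta=c_1/(\beta\log k)$, this says that $m\le C\beta k\log k$.
\end{proof}

\section{Reduced monomials}

Let $J_d$ be the free commutative differential algebra on $x^1,\dots,x^d$,
modulo the differential ideal generated by all products $x^ax^b$. Grade it by
the total number of derivatives. It is an $\N$-graded commutative vertex
algebra, and $E_m(J_d)$ is the sum of its components of degree at least $m$.
So $J_d/C_2(J_d)$ has basis $1,x^1,\dots,x^d$.

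\begin{proof}[Proof of Theorem~\ref{D}]
Write $x^a$ also for its class in $A_0$. By (L2), $A_m$ is spanned by the
products
\[
\partial^{(k_1)}x^{a_1}\cdots\partial^{(k_r)}x^{a_r},\qquad
k_1\ge\dots\ge k_r\ge0,\quad\sum k_i=m .
\]
Such a product is the class of
$x^{a_1}_{-1-k_1}\cdots x^{a_r}_{-1-k_r}\vac$. In $A_0$, the element $x^ax^b$
is a linear combination of $1$ and the $x^c$. Hence, for each $l\ge0$,
\begin{equation}\label{rel}
\sum_{i+j=l}\partial^{(i)}x^a\,\partial^{(j)}x^b=\partial^{(l)}(x^ax^b)
\end{equation}
is a combination of products of length at most one.

We show that every product is a combination of reduced ones. Use induction on
$r$ and, for fixed $r$, downward induction on $\sum k_i^2\le m^2$. Thus we may
discard shorter products, and products of the same length with larger
$\sum k_i^2$.

If two of the $k_i$ have the same value $k$, then \eqref{rel} with $l=2k$
shows that the product can be discarded. Otherwise, a product that is not
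reduced contains adjacent factors $\partial^{(k+1)}x^a\,\partial^{(k)}x^b$ with
$a\le b$. Modulo discarded terms, \eqref{rel} with $l=2k+1$ reads
\[
\partial^{(k+1)}x^a\,\partial^{(k)}x^b+\partial^{(k+1)}x^b\,\partial^{(k)}x^a
\equiv0 .
\]
If $a=b$, the product can be discarded. If $a<b$, we may interchange $a$ and
$b$ at the cost of a sign. This lowers the number of pairs $i<j$ with
$a_i<a_j$, so the process terminates. This proves the first assertion.

In the graded case, the span $K$ of the reduced monomials is a graded
subspace, and $V=K+E_m(V)$ for all $m$. So $V=K$ by (L3).

Finally let $V=J_d$, and consider its component of degree $r$ in the $x^a$
with $m$ derivatives. A functional $\lambda$ on this component determines the
polynomials
\[
F_{a_1,\dots,a_r}(t)=\lambda\Big(\prod_ie^{t_i\partial}x^{a_i}\Big).
\]
The defining ideal of $J_d$ is generated by the coefficients of the series
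$(e^{t\partial}x^a)(e^{t\partial}x^b)$. So the families that arise are exactly
those that are homogeneous of degree $m$, are symmetric under simultaneous
permutations of the $a_i$ and the $t_i$, and vanish whenever $t_i=t_j$ with
$i\ne j$. Division by $\prod_{i<j}(t_i-t_j)$ identifies them with the
antisymmetric families of degree $m-\binom r2$. The dimension of the component
is therefore the number of $r$-element subsets
$P\subset\N\times\{1,\dots,d\}$ with
\[
\binom r2+\sum_{(j,a)\in P}j=m .
\]
These subsets correspond bijectively to the reduced monomials of length $r$
and degree $m$, through $P=\{(k_i-(r-i),\,a_i):1\le i\le r\}$. So the reduced
monomials form a basis.
\end{proof}

Let $p_d(m)$ be the number of reduced monomials of degree $m$ in $d$
generators. By the bijection above,
\[
H_d(q):=\sum_{m\ge0}p_d(m)q^m=\sum_{P}q^{\binom{|P|}2+\sum_{(j,a)\in P}j},
\]
where $P$ runs over the finite subsets of $\N\times\{1,\dots,d\}$.

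\begin{lem}\label{count}
For $M\ge0$,
\[
\sum_{m\le M}p_d(m)\le(d+1)^{3/2}e^{2\sqrt{\gamma_d(M+1)}} .
\]
Moreover, $\log\sum_{m\le M}p_d(m)\sim2\sqrt{\gamma_dM}$ as $M\to\infty$.
\end{lem}

\begin{proof}
Write $s=s_d$ and $\gamma=\gamma_d$, and let $t>0$. Form a random set $P$ by
including each $(j,a)$ independently with probability $1/(1+e^{s+jt})$. Put
$r=|P|$, which is almost surely finite. Then
\[
H_d(e^{-t})=Z\cdot\Ex\,e^{sr-tr(r-1)/2},\qquad
Z=\prod_{j\ge0}(1+e^{-s-jt})^d .
\]
Compare sums with integrals, and use $d\log(1+e^{-s})=s$. This gives
\[
0\le\log Z-\frac{\gamma-s^2/2}{t}\le s,\qquad 0\le\Ex r-\frac st\le d .
\]
For every $r$ we have $sr-tr(r-1)/2\le(s+t/2)^2/(2t)$. In the other direction,
independence gives $\Ex\,r(r-1)\le(\Ex r)^2$. So by Jensen's inequality,
\[
\log\Ex\,e^{sr-tr(r-1)/2}\ge s\,\Ex r-\frac t2(\Ex r)^2
\ge\frac{s^2}{2t}-\frac{td^2}2 .
\]
Altogether,
\begin{equation}\label{H}
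\frac\gamma t-\frac{td^2}2\le\log H_d(e^{-t})\le\frac\gamma t+\frac{3s}2+\frac t8 .
\end{equation}
Since $s\le de^{-s}$, we have $e^s-1\le se^s\le d$. The first assertion now
follows from $\sum_{m\le M}p_d(m)\le e^{tM}H_d(e^{-t})$ with
$t=\sqrt{\gamma/(M+1)}$.

The second assertion follows from \eqref{H} and the Tauberian theorem of Hardy
and Ramanujan \cite{HR}: if $b_m\ge0$ and
$\log\sum_mb_me^{-mt}\sim\gamma/t$ as $t\downarrow0$, with $\gamma>0$, then
$\log\sum_{m\le M}b_m\sim2\sqrt{\gamma M}$.
\end{proof}

\section{The size of the $C_n$-quotients}

\begin{proof}[Proof of Theorem~\ref{C}]
Choose the $x^a$ homogeneous, and let $-h'$ be the lowest weight of $V$. Since
$\vac\notin C_2(V)$, both $h$ and $h'$ are nonnegative. A reduced monomial of
degree $m$ and length $r$ satisfies $\binom r2\le m$, so $r\le\sqrt{2m}+1$.
Its weight is $m+\sum_i\wt x^{a_i}$, which lies in the interval
\begin{equation}\label{wt}
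\big[\,m-h'(\sqrt{2m}+1),\ m+h(\sqrt{2m}+1)\,\big].
\end{equation}

(i) If $m\le2n-5$, the weight is less than $2n+3h\sqrt n$. So, by
Theorem~\ref{D}, each $V_{(M)}$ with $M\ge2n+3h\sqrt n$ lies in $E_{2n-4}(V)$.
By Theorem~\ref{A}(i), it lies in $C_n(V)$.

(ii) By \eqref{wt}, $V_{\le M}$ is spanned by reduced monomials of degree at
most $M+O(\sqrt M)$. Lemma~\ref{count} gives $\kappa\le2\sqrt{\gamma_d}$. By
(i),
\[
\log\dim V/C_n(V)\le\log\dim V_{\le2n+3h\sqrt n}\le(\kappa+o(1))\sqrt{2n}.
\]
This finishes the proof if $\kappa=0$.

Suppose $\kappa>0$. Fix $0<\varepsilon<1$, and let
$n\ge(1+\varepsilon)M/2$. The space $C_n(V)\cap V_{\le M}$ is spanned by the
vectors $u_{-n}v$ with $u\in V_{(i)}$, $v\in V_{(j)}$ and $i+j\le M-n+1$.
There are $O(M^2)$ such pairs with $i,j\ge-h'$, and each satisfies
\[
\sqrt{i+h'}+\sqrt{j+h'}\le\sqrt{2(i+j+2h')}\le\sqrt{(1-\varepsilon)M}+O(1).
\]
For every $\kappa'>\kappa$ we have $\dim V_{(i)}=O(e^{\kappa'\sqrt{i+h'}})$.
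Hence, as $M\to\infty$,
\[
\dim\big(C_n(V)\cap V_{\le M}\big)
\le\exp\big((\kappa\sqrt{1-\varepsilon}+o(1))\sqrt M\big).
\]
Let $M\to\infty$ along a sequence on which
$\log\dim V_{\le M}\sim\kappa\sqrt M$. The last bound is eventually at most
$\frac12\dim V_{\le M}$, so
\[
\dim V/C_n(V)\ge\tfrac12\dim V_{\le M}.
\]
Taking $n=\lceil(1+\varepsilon)M/2\rceil$ shows that the first upper limit in
the theorem is at least $\kappa/\sqrt{1+\varepsilon}$. If the second upper
limit is a limit, we may instead take $M=\lfloor2n/(1+\varepsilon)\rfloor$ for
every large $n$, and we get the same bound for the lower limit. Now let
$\varepsilon\to0$.
\end{proof}

\begin{rem}\label{each}
Let $V$ be as in Theorem~\ref{C}, with $\kappa>0$, and let $\alpha>0$. Suppose
that $E_{\lceil\alpha n\rceil}(V)\subset C_n(V)$ for all large $n$. The proof
of (i) then gives $\log\dim V/C_n(V)\le(\kappa+o(1))\sqrt{\alpha n}$. By (ii),
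$\alpha\ge2$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{B}]
By (L2) and Theorem~\ref{D},
\[
\dim E_m(W)/E_{m+1}(W)\le p_d(m)\dim W/C_2(W).
\]
So Theorem~\ref{A}(i) gives
\[
\dim W/C_n(W)\le\dim W/E_{2n-4}(W)\le\dim W/C_2(W)\sum_{m\le2n-5}p_d(m),
\]
and Lemma~\ref{count} gives the stated inequality.

For $V=J_d$, Theorem~\ref{D} gives $\dim V_{(m)}=p_d(m)$. Hence
$\log\dim V_{\le M}\sim2\sqrt{\gamma_dM}$ by Lemma~\ref{count}.
Theorem~\ref{C}(ii) then gives $\log\dim J_d/C_n(J_d)\sim\sqrt{8\gamma_dn}$.
\end{proof}

\end{document}
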